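\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cptwo}{\mathbb{CP}^2}
\newcommand{\cpone}{\mathbb{CP}^1}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Mc}{\mathcal{M}}
\DeclareMathOperator{\ord}{ord}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof of symplectic isotopy for curves with one torus knot cusp}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Golla and Starkston showed that a symplectic rational curve in the complex projective plane whose only singularity is a torus knot cusp is isotopic to a complex curve, and that the knot determines the isotopy class. We give a shorter proof, by deforming the almost complex structure while prescribing two orders of vanishing at the cusp. One argument covers all the infinite families of such curves, without identifying them. No classification of cusps or of symplectic fillings is used.
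\end{abstract}

\maketitle

\section{Introduction}

In this article we revisit the isotopy problem for symplectic spheres in $\cptwo$ with one singular point. For lines and conics, Gromov~\cite{Gro85} solved the problem by making the curve $J$-holomorphic, moving $J$ to the standard structure, and following the curve. In higher degree the curve may break along the way. We show that a torus knot cusp which absorbs all of the genus prevents this, and so obtain a new proof of \cite[Theorem~1.1]{GS22}.

\begin{theorem}[Golla--Starkston]\label{t:main}
Let $C\subset\cptwo$ be a symplectic rational curve whose only singularity is a cusp with link the torus knot $T(p,q)$. Then $C$ is symplectically isotopic to a complex curve. Any two such curves with the same $p$ and $q$ are symplectically isotopic.
\end{theorem}

The complex curves of this kind were listed in~\cite{FLMN07}. They form four infinite families, two of them indexed by Fibonacci numbers, together with two sporadic cases, of degrees $8$ and $16$. The proof in~\cite{GS22} first shows that symplectic curves obey the same list. For this it combines the semigroup condition of Borodzik and Livingston~\cite{BL14} with Liu's arithmetic classification~\cite{Liu14} (see also~\cite{BCG16,AGLL}). It then goes through the list. The Fibonacci families are handled with the classification of tight contact structures on lens spaces and of their fillings. In the other cases, the embeddings of a resolution in blow-ups of $\cptwo$ are enumerated and reduced to isotopy problems for reducible curves. That route also yields embeddings in other $4$-manifolds. We do not treat those here, nor the separate theorem of~\cite{GS22} on curves of degree at most five with several cusps.

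Our proof rests on one count. Let $d$ be the degree of $C$, and suppose first that $3d\ge p+q$. We require two local coordinates to vanish to orders $p$ and $q$ at the cusp, and we fix $3d-p-q$ further points. A sphere of degree $k$ can afford only $3k$ of these $3d$ conditions, and breaking the curve would raise their total. For generic $J$ the bound comes from the index formula. For the standard $J$ it comes from B\'ezout's theorem for a nodal cubic and a classical dimension count.

If $3d<p+q$, five values of the semigroup condition leave only the two sporadic cases. In both of them $3d=p+7p$, so the same count applies with orders $p$ and $7p$. It leaves a single possible degeneration, which the Riemann--Hurwitz formula excludes. Apart from the semigroup condition, we only use textbook facts about plane branches and pseudoholomorphic spheres.

The closest earlier work is that of McDuff and Siegel. The constraint at the cusp is their multidirectional tangency constraint, and the key inequality~\eqref{e:hidden} is their hidden constraint \cite[Proposition~C]{McS23}, which refines \cite[Lemma~7.2]{CM07}. When $3d=p+q$ they show that the resulting curve count is independent of generic $J$ and equals $1$ \cite[Theorems~B and~G]{McS23}; the deformation argument in that case is essentially theirs. Placing the cusp at the node of a cubic is an idea of Orevkov~\cite{Ore02}, developed in~\cite{McS24a,McS24b}. Equisingular automatic transversality goes back to Barraud~\cite{Bar00}, and a different approach to deforming symplectic divisors to complex ones appears in~\cite{LN25}. What we add is the extension to $3d>p+q$ and to the standard complex structure, the treatment of the sporadic curves by the orders $(p,7p)$, and the short proof of Proposition~\ref{p:numbers}.

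\subsubsection*{Organization}
Section~\ref{s:curves} contains the definitions and the numerical restrictions. Section~\ref{s:tools} sets up the constrained spheres and studies their deformations and limits. Section~\ref{s:iso} deals with the two sporadic cases and proves Theorem~\ref{t:main}.

\section{Symplectic curves with one cusp}\label{s:curves}

\subsection{Curves and isotopies}

Throughout, $\omega$ is the Fubini--Study form and $2\le p<q$ are coprime. A \emph{chart} is an embedding $\phi$ of a closed ball about $0\in\C^2$ into $\cptwo$ such that $\phi^*\omega$ tames the standard complex structure. We write $o=\phi(0)$ for its center and $(x,y)$ for its coordinates, and we shrink the ball whenever convenient.

\begin{definition}\label{d:curve}
A \emph{$(p,q)$-curve} is the image of a smooth injective map $u\colon\cpone\to\cptwo$ with two properties. Away from $0$, it is a symplectic immersion. Near $0$, in some chart centered at $u(0)$, it is a holomorphic parametrization of a branch with link $T(p,q)$. A \emph{symplectic isotopy} is a smooth family of such maps and charts.
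\end{definition}

This covers complex curves, as well as the curves of~\cite{GS22}, whose charts are Darboux charts (see Remark~\ref{r:darboux}). After a holomorphic change of coordinates, the branch has the form $(z^p,z^q+\cdots)$; see \cite[Chapters~2 and~5]{Wal04}. Since the tame complex structures on a symplectic vector space form a contractible space, the complex structure of the chart extends to a tame $J$ for which the curve is holomorphic.

A \emph{$J$-sphere} is a non-constant $J$-holomorphic map $\cpone\to\cptwo$. It is \emph{simple} if it is not a multiple cover. We use positivity of intersections and the adjunction formula \cite[Appendix~E]{MS12}. The latter says that, for a simple sphere of degree $k$, the number $\frac12(k-1)(k-2)$ is a sum of positive contributions from the singular points. Where $J$ is integrable, the contribution is the usual $\delta$-invariant. The $\delta$-invariant of a branch $(z^p,y(z))$, and its intersection number $I$ with another branch $(z^p,\tilde y(z))$, are given by the classical formulas
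\begin{equation}\label{e:local}
2\delta=\sum_{\zeta^p=1,\ \zeta\ne1}\bigl(\ord(y(z)-y(\zeta z))-1\bigr),\qquad
I=\sum_{\zeta^p=1}\ord\bigl(y(z)-\tilde y(\zeta z)\bigr).
\end{equation}
So the degree $d$ of a $(p,q)$-curve is determined by
\begin{equation}\label{e:genus}
(p-1)(q-1)=(d-1)(d-2),\qquad\text{that is,}\qquad pq+(3d-p-q)=d^2+1.
\end{equation}

\subsection{Numerical restrictions}

Let $R(j)$ be the number of elements of the semigroup $\{ap+bq : a,b\ge0\}$ that lie in $[0,jd]$.

\begin{theorem}[{\cite[Theorem~6.5]{BL14}}]\label{t:BL}
If there is a $(p,q)$-curve of degree $d$, then $R(j)=\frac12(j+1)(j+2)$ for $0\le j\le d-2$.
\end{theorem}

This is stated in~\cite{BL14} for complex curves, but the proof there is topological. It uses only that the complement of a neighborhood of the curve is a rational homology ball, bounded by $d^2$-surgery on $T(p,q)$. See \cite[Section~2.4]{GS22} or \cite[Section~4]{GK} for this form of the statement.

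The next result is a small part of the classification in~\cite{Liu14}, and is all that we need of it.

\begin{prop}\label{p:numbers}
If there is a $(p,q)$-curve of degree $d$, then one of the following holds:
\begin{itemize}
\item \emph{(main case)} $3d\ge p+q$ and $q<7p$;
\item \emph{(sporadic cases)} $(d,p,q)$ is $(8,3,22)$ or $(16,6,43)$.
\end{itemize}
\end{prop}

\begin{proof}
If $3d\ge p+q$, then~\eqref{e:genus} gives $9(p-1)(q-1)\ge(p+q-3)(p+q-6)$. This rearranges to $7pq\ge p^2+q^2+9$, so $q<7p$.

Now let $3d<p+q$. Since $p+q\le(p-1)(q-1)+3$, equation~\eqref{e:genus} forces $d\ge6$. From $R(1)=3$ we get $3p>d$. The only element of the semigroup in $[0,3d]$ that can fail to be a multiple of $p$ is $q$, so $R(3)=10$ gives $8p\le3d$. We can therefore write $d=3p-k$ with $3\le 3k\le p$. Then~\eqref{e:genus} reads
\[
q=9p-6k+1+g,\qquad\text{where } g=\frac{(k-1)(k-2)}{p-1}\in\mathbb{Z}.
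\]

Suppose that $k\ge3$, so that $p\ge9$ and $d\ge24$. From $p\ge3k$ we get $3g<k-2$, hence $3g\le k-3$ and
\[
24p+3q=51p-18k+3+3g\le17d.
\]
The $343$ numbers $ap+bq$ with $0\le a\le48$ and $0\le b\le6$ are distinct, because $b<p$. They are placed symmetrically about $24p+3q$. So at least $172$ of them are at most $17d$, which contradicts $R(17)=171$.

Thus $k\le 2$ and $g=0$. If $p\ge4k$, then $[0,4d]$ contains the sixteen elements $0,p,\dots,11p$ and $q,q+p,q+2p,q+3p$, whereas $R(4)=15$. So $(k,p)$ is $(1,3)$, $(2,6)$ or $(2,7)$. The first two are the sporadic cases. The third gives $(d,p,q)=(19,7,52)$, for which $R(7)=20+12+5=37$ instead of $36$.
\end{proof}

\section{Spheres constrained at the cusp}\label{s:tools}

From now on $(d,p,q)$ satisfies~\eqref{e:genus} and one of the alternatives of Proposition~\ref{p:numbers}. Put
\[
r=\min(q,7p),\qquad n=3d-p-r.
\]
In the main case $r=q$ and $n\ge0$. In the sporadic cases $r=7p=q-1$ and $n=0$.

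\subsection{The constraints}

A \emph{datum} $\Dc$ consists of a chart, a tame almost complex structure $J$ on $\cptwo$ that is standard in the chart, and distinct points $P_1,\dots,P_n$ outside the chart. If $v$ is a $J$-sphere and $v(z)=o$, the \emph{orders} of $v$ at $z$ are the orders of vanishing $(a,b)$ of $x\circ v$ and $y\circ v$. One of them may be infinite.

\begin{definition}
A \emph{solution} for $\Dc$ is a simple $J$-sphere $u$ of degree $d$ that passes through $P_1,\dots,P_n$ and satisfies $u(0)=o$, with orders $a=p$ and $b\ge r$ at $0$. We identify solutions that differ by reparametrization. In the sporadic cases, the \emph{slope} of $u$ is the value of $y/x^7$ along $u$ at $0$.
\end{definition}

Every $(p,q)$-curve is a solution for some datum: take a chart and a $J$ as in Section~\ref{s:curves}, and any $n$ smooth points of the curve.

\begin{lemma}\label{l:solution}
Every solution is a $(p,q)$-curve. In the main case a datum has at most one solution. In the sporadic cases it has at most one solution of each slope.
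\end{lemma}

\begin{proof}
Parametrize the branch of a solution at $0$ as $(z^p,y(z))$. For $\zeta^p=1$, the difference $y(z)-y(\zeta z)$ vanishes to order at least $q$; in the sporadic cases this is because the terms in $z^{7p}$ cancel. By~\eqref{e:local}, the branch has $2\delta\ge(p-1)(q-1)=(d-1)(d-2)$. Adjunction forces equality, and leaves no room for another singular point or another branch through $o$. Equality means that $z^q$ occurs in $y(z)$, so the link is $T(p,q)$.

Two distinct solutions, of equal slope in the sporadic cases, have $I\ge pq$ at $o$ by~\eqref{e:local}. Their total intersection number $d^2$ is then at least $pq+n$. But $pq+n>d^2$ by~\eqref{e:genus}.
\end{proof}

\subsection{Transversality}

Let $v$ be a $J$-sphere of degree $k$ with $v(0)=o$, whose orders at $0$ are at least $(a,b)$, where $1\le a,b<\infty$. We deform $v$ among maps that have the form $(z^a\tilde x,z^b\tilde y)$ near $0$. The infinitesimal deformations are the sections of a bundle $W$, obtained from $v^*T\cptwo$ by taking $z^a\partial_x$, $z^b\partial_y$ as a frame near $0$. It has degree $3k-a-b$. Since $J$ is standard in the chart, $\bar\partial_J$ linearizes to a real Cauchy--Riemann operator on $W$, of index $2(3k-a-b)+4$. Dividing by reparametrizations that fix $0$, and asking the sphere to pass through $\ell$ given points, we obtain the expected real dimension
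\begin{equation}\label{e:index}
2(3k-a-b-\ell).
\end{equation}
With no condition at $o$, the expected dimension is $2(3k-1-\ell)$.

\begin{lemma}\label{l:open}
For any smooth path of data $(\Dc_t)_{t\in[0,1]}$, the space $\Mc$ of pairs $(t,u)$, where $u$ is a solution for $\Dc_t$, projects to $[0,1]$ by a local diffeomorphism.
\end{lemma}

\begin{proof}
Take $(a,b)=(p,r)$. A solution $u$ is immersed away from $0$, and $du(z\partial_z)$ does not vanish at $0$ as a section of $W$. So $du$ embeds the degree-one bundle $T\cpone(-0)$ in $W$, with quotient a line bundle $L$ of degree $3d-p-r-1=n-1$. The subbundle accounts for reparametrizations. The Cauchy--Riemann operator induced on $L$ is surjective, because $\deg L\ge-1$, and its kernel has real dimension $2n$ \cite{Gro85,HLS97}. A non-zero element of the kernel has only positive zeros, hence at most $n-1$ of them. So evaluation at the $n$ points $u^{-1}(P_i)$ is an isomorphism on the kernel, and the implicit function theorem applies.
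\end{proof}

We now isolate the property of a datum that controls degenerations. Let $\ell(v)$ be the number of the points $P_i$ that lie on a sphere $v$. At a point where $v$ has orders $(a,b)$, put
\[
\mu=\min(a/p,\,b/r).
\]

\begin{definition}\label{d:good}
A datum is \emph{good} if every simple $J$-sphere $v$, of any degree $k$, satisfies $3k>\ell(v)$ and, at each point of $v^{-1}(o)$,
\begin{equation}\label{e:good}
3k\ge\ell(v)+(p+r)\mu,\qquad\text{with equality only if }(a,b)=(\mu p,\mu r).
\end{equation}
\end{definition}

Since $a\ge\mu p$ and $b\ge\mu r$, condition~\eqref{e:good} holds whenever $3k\ge\ell(v)+a+b$.

Let $N$ be the nodal cubic given in affine coordinates by $XY=X^3+Y^3$. The \emph{standard chart} is a fixed holomorphic chart at the node in which $N=\{xy=0\}$, and in which $x$ and $y$ agree with $X$ and $Y$ to first order.

\begin{lemma}\label{l:standard}
For a generic choice of points $P_i\notin N$, the standard chart and the standard complex structure form a good datum.
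\end{lemma}

\begin{proof}
For $N$ itself, $\ell=0$ and one of the two orders is $1$. So $(p+r)\mu\le(p+r)/p\le8<9$. For any other simple sphere with $\ell=0$, intersecting with $N$ gives $3k\ge a+b$.

For $\ell\ge1$ we use Zariski's dimension count (compare~\cite{Har86}). The holomorphic maps of degree $k$ that send $0$ to $o$ with orders at least $(a,b)$ form a variety, which we divide into finitely many smooth strata $V$. By Sard's theorem we can choose the $P_i$ so that every $\ell$-tuple of them is a regular value of every evaluation map $V\times(\cpone)^\ell\to(\cptwo)^\ell$. Suppose that $v\in V$ sends $z_1,\dots,z_\ell$ to such a tuple. By regularity, $W$ has a holomorphic section $\xi$ that lies in the image of $dv$ at $z_1,\dots,z_{\ell-1}$ and is transverse to the tangent line of the branch at $z_\ell$. Then $\xi\wedge dv$ is a non-zero holomorphic section of $\det(v^*T\cptwo)\otimes T^*\cpone$, a bundle of degree $3k-2$. It vanishes at $z_1,\dots,z_{\ell-1}$, and to order at least $a+b-1$ at $0$. Hence $3k\ge\ell+a+b$. The same argument with no condition at $o$ gives $3k>\ell$.
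\end{proof}

We fix such points, and call the result the \emph{standard datum}.

\begin{lemma}\label{l:path}
Any datum $\Dc_0$ can be joined to the standard datum $\Dc_1$ by a smooth path such that $\Dc_t$ is good for all $t\in(0,1]$.
\end{lemma}

\begin{proof}
The germs of charts form a connected space. Indeed, a germ can be deformed to any other with the same $1$-jet. A $1$-jet consists of a point, a tame complex structure on its tangent space, and a complex basis, and each of these ranges over a connected space. So we can join the charts, then the points, and then, by contractibility, the tame almost complex structures.

No $J_t$-sphere is contained in the chart, so every simple one has injective points outside it. The usual Sard--Smale argument \cite[Sections~3.2 and~3.4]{MS12} therefore applies to the operators on the bundles $W$, with perturbations of $J_t$ supported outside the chart (compare \cite[Section~6]{CM07} and \cite[Section~3]{McS23}). After a generic perturbation with fixed endpoints, the simple spheres over $t\in(0,1)$ with given degree, lower bounds $(a,b)$ for the orders, and point constraints form a manifold. Its dimension is one more than the expected dimension. By~\eqref{e:index}, it is empty unless $3k\ge\ell+a+b$. In the same way $3k>\ell$ for all simple spheres.
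\end{proof}

\subsection{Compactness}\label{ss:compact}

Fix a path as in Lemma~\ref{l:path}. Let $u_\nu$ be solutions for $\Dc_{t_\nu}$, where $t_\nu\to T\in(0,1]$. After passing to a subsequence, the $u_\nu$ converge to a $J_T$-holomorphic stable map of genus zero, with one marked point coming from $0$ \cite[Chapter~5]{MS12}.

In the domain of the limit, let $Z$ be the connected component of the preimage of $o$ that contains the marked point. It is either that point or a tree of constant components. Let $z_1,\dots,z_s$ be the points at which $Z$ meets non-constant components. As the domain is a tree, they lie on \emph{distinct} components $v_1,\dots,v_s$.

Choose a small circle $\gamma_j$ about each $z_j$ in its component. For large $\nu$, the corresponding circles in the domain of $u_\nu$ bound a connected surface $S_\nu$, which contains $0$ and is mapped into the chart. Along $\partial S_\nu$, the maps $u_\nu$ converge to the $v_j$.

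\begin{prop}\label{p:compact}
Either the $u_\nu$ converge to a solution for $\Dc_T$, or the following holds: $(d,p,q)=(16,6,43)$, $s\le 2$, and each $v_j$ covers a solution of the problem for $(8,3,22)$ with the same datum. The cover is totally ramified at $z_j$, of degree $2$ if $s=1$ and of degree $1$ if $s=2$.
\end{prop}

\begin{proof}
Let $(a_j,b_j)$ be the orders of $v_j$ at $z_j$, and let $\mu_j=\min(a_j/p,b_j/r)$. For a generic constant $c$, the function $f=y^p-cx^r$ vanishes along each $v_j$ to order exactly $pr\mu_j$ at $z_j$. Take the circles small enough to enclose no other zero. By the argument principle, $f\circ u_\nu$ has $pr\sum\mu_j$ zeros in $S_\nu$. It vanishes to order at least $pr$ at $0$, so
\begin{equation}\label{e:hidden}
\mu_1+\dots+\mu_s\ge1.
\end{equation}

The inequalities of Definition~\ref{d:good} persist for multiple covers. Indeed, passing to a cover of degree $m$ multiplies $k$ by $m$, preserves $\ell$, and multiplies $\mu$ by the local degree, which is at most $m$. Now apply~\eqref{e:good} to $v_1,\dots,v_s$, apply $3k>\ell$ to the other non-constant components, and add. Every $P_i$ lies on some non-constant component, so we get
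\[
3d\ \ge\ n+(p+r)(\mu_1+\dots+\mu_s)\ \ge\ n+p+r\ =\ 3d.
\]
Thus equality holds throughout. In particular, there are no other non-constant components. Each $v_j$ is a cover of some degree $m_j$, totally ramified at $z_j$, of a simple sphere $v_j'$ that attains equality in~\eqref{e:good}. The orders $(a_j',b_j')$ of $v_j'$ are proportional to $(p,r)$, and $\sum m_ja_j'=p$.

In the main case $p$ and $r$ are coprime. So $p$ divides each $a_j'$, and $s=m_1=1$. In the sporadic cases, equality in~\eqref{e:good} reads $3\deg v_j'=8a_j'$, so $3$ divides each $a_j'$. Again $s=m_1=1$, unless $p=6$ and every $v_j'$ has degree $8$ and orders $(3,21)$. This is the second alternative of the statement.

Finally, if $s=m_1=1$, then stability rules out constant components, since there is only one marked point. So the $u_\nu$ converge smoothly to $v_1$, which is a solution.
\end{proof}

\section{Isotopy classes}\label{s:iso}

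\subsection{The sporadic cases}

Two things remain to be checked in the sporadic cases: that the second alternative of Proposition~\ref{p:compact} does not occur, and that the solutions for the standard datum are isotopic to each other. We call a solution for $(8,3,22)$ an \emph{octic}.

\begin{prop}\label{p:nodouble}
A sequence of solutions for $(16,6,43)$ cannot degenerate to octics as in Proposition~\ref{p:compact}.
\end{prop}

\begin{proof}
Suppose that it does, and keep the notation of Section~\ref{ss:compact}. Along $u_\nu$, the function $x$ has $\sum a_j=6$ zeros in $S_\nu$, all of them at $0$. Hence $\eta=y/x^7$ is holomorphic on $S_\nu$.

Given $\varepsilon>0$, we may take the circles so small, and then $\nu$ so large, that $\eta$ maps the $j$th boundary circle into the open $\varepsilon$-disc about the slope of the $j$th octic. By the argument principle, $\eta(S_\nu)$ lies in the union of these discs. Since $S_\nu$ is connected and $\varepsilon$ is arbitrary, the slopes have a common value $\lambda$. By Lemma~\ref{l:solution}, there is just one octic $O$.

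By Lemma~\ref{l:open}, $O$ is the limit of octics $O_\nu$ for the data $\Dc_{t_\nu}$. Near its cusp, $O_\nu$ has a parametrization $x=w^3$, $\eta=h_\nu(w)$, where $h_\nu\to h$, $h(0)=\lambda$ and $h'(0)\neq0$. We fix $\varepsilon$ so small that, for large $\nu$, the inverses $\psi_\nu=h_\nu^{-1}$ are defined and converge on the closed $\varepsilon$-disc about $\lambda$. There $O_\nu$ has the equation $x=\psi_\nu(\eta)^3$.

The functions $(x,\eta)$ are coordinates on the surface obtained by blowing up the chart seven times. At each of the seven centers, $u_\nu$ has multiplicity $6$ and $O_\nu$ has multiplicity $3$. So their proper transforms have intersection number $16\cdot8-7\cdot18=2$. By positivity, $\psi_\nu(\eta)^3-x$ has at most two zeros on $S_\nu$, counted with multiplicity. In particular $\psi_\nu(\eta)\neq0$ at the point $0$, which would otherwise be a zero of order at least $3$.

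Fix a large $\nu$, and consider the meromorphic function $G=\psi_\nu(\eta)^3/x$ on $S_\nu$. Its only pole is at $0$ and has order $6$. Its zeros have orders divisible by $3$. It is close to $1$ on $\partial S_\nu$, and it takes the value $1$ at most twice.

We reach a contradiction as in Stothers' proof of the polynomial $abc$ inequality~\cite{Sto81}. Let $\Delta$ be an open disc about $1$, of radius less than $1$, that contains $G(\partial S_\nu)$ and has no critical value on its boundary. Then $\Sigma=G^{-1}(\cpone\setminus\Delta)$ is a six-sheeted branched cover of a disc, with one point over $\infty$ and at most two points over $0$. So $\Sigma$ is connected, and
\[
\chi(\Sigma)\le6-5-4=-3.
\]
The complement of $\Sigma$ in the domain sphere therefore has at least five components. The complement of the interior of $S_\nu$ consists of $s\le2$ discs disjoint from $\Sigma$, so at least three of these components lie inside $S_\nu$. Each of them is mapped properly onto $\Delta$. Hence $G$ takes the value $1$ at least three times.
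\end{proof}

The complex curves in the next statement are those of Orevkov~\cite{Ore02}; compare~\cite{Ton09}.

\begin{prop}\label{p:complex}
In each sporadic case, any two solutions for the standard datum are symplectically isotopic.
\end{prop}

\begin{proof}
The map $(X,Y)\mapsto(\zeta X,\zeta^2Y)$, with $\zeta=e^{2\pi i/3}$, is isotopic to the identity through unitary maps. It preserves $N$ and each of its branches. So it takes solutions to solutions, and it multiplies slopes by $\zeta^{2-7}=\zeta$. By Lemma~\ref{l:solution}, it is enough to show that the slope $\lambda$ of a solution has $\lambda^3=-1$ if $p=3$, and $\lambda^3=1$ if $p=6$.

Give $x$ and $y$ the weights $1$ and $7$. Let $F(X,Y)$ be a polynomial of degree at most $8m$ whose Taylor series in $x,y$ has no term of weight less than $21m$. We claim that
\begin{equation}\label{e:abel}
\text{$x^{21m}$ and $y^{3m}$ have the same coefficient in $F$.}
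\end{equation}
Parametrize $N$ by $(X,Y)=(\tau,\tau^2)/(1+\tau^3)$. Then $Q(\tau)=(1+\tau^3)^{8m}F$ is a polynomial. As $\tau\to0$ we have $y=0$ and $x\sim\tau$. So $Q$ has no term below $\tau^{21m}$, and the coefficient of $\tau^{21m}$ is that of $x^{21m}$ in $F$. As $\tau\to\infty$ we have $x=0$ and $y\sim1/\tau$. So $Q$ has no term above $\tau^{21m}$, and the coefficient of $\tau^{21m}$ is that of $y^{3m}$ in $F$. This proves the claim.

In the equation of a solution, the part of lowest weight is a non-zero multiple of $(y-\lambda x^7)^p$. So~\eqref{e:abel}, with $m=p/3$, gives $(-\lambda)^p=1$. This settles the case $p=3$. For $p=6$, it remains to exclude $\lambda^3=-1$.

Polynomials of degree at most $8$ form a space of dimension $45$, and there are $21+14+7=42$ monomials of weight less than $21$. So some non-zero $F$ of degree at most $8$ has no term of weight less than $21$, and has a weight-$21$ part of the form $(y-\lambda x^7)^2(\alpha y+\beta x^7)$. By~\eqref{e:abel}, $\alpha=\beta\lambda^2$. If $\lambda^3=-1$, this part equals $\alpha(y-\lambda x^7)^3$. Then $F$ vanishes at the cusp of our solution to order at least $\min(3\cdot43,\,6\cdot22)=129>8\cdot16$. As the solution is irreducible of degree $16$, this contradicts B\'ezout's theorem.
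\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}

Let $C$ be a $(p,q)$-curve. By Proposition~\ref{p:numbers}, the setting of Section~\ref{s:tools} applies, and $C$ is a solution for some datum $\Dc_0$. Join $\Dc_0$ to the standard datum by Lemma~\ref{l:path}.

The projection $\Mc\to[0,1]$ is a local diffeomorphism by Lemma~\ref{l:open}. It is proper over $(0,1]$ by Propositions~\ref{p:compact} and~\ref{p:nodouble}, so it is a covering there. Hence $C$ extends to a smooth family of solutions, first for small $t$ and then for all $t\in[0,1]$. By Lemma~\ref{l:solution}, this family is a symplectic isotopy. It ends at a solution for the standard datum, which is a complex curve.

Any other $(p,q)$-curve has the same degree by~\eqref{e:genus}, so it is isotopic to a solution for the same standard datum. In the main case the two solutions coincide, by Lemma~\ref{l:solution}. In the sporadic cases they are isotopic, by Proposition~\ref{p:complex}.\qed

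\begin{remark}\label{r:darboux}
If two $(p,q)$-curves are complex in Darboux charts at their cusps, the isotopy between them can be chosen within that class. To see this, replace $\omega$ by a cohomologous $U(2)$-invariant K\"ahler form that is flat near the node of $N$. By Moser's theorem this gives the same symplectic manifold, and the proof is unchanged. Now the initial chart and the standard chart are both compositions of a Darboux chart with a local biholomorphism of $(\C^2,0)$. Germs of either kind form a connected space, so all the charts in Lemma~\ref{l:path} can be taken of this form.
\end{remark}

\end{document}
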